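\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Identifying Markov chain choice models by matrix inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  This note gives a short proof of a theorem of Gupta and Hsu: the parameters of
  a Markov chain choice model on $n$ products can be recovered efficiently from
  the choice probabilities for assortments of sizes $r$ and $r+1$, for any
  $2 \leq r \leq n-1$. The data reveal a square matrix of hitting probabilities,
  and the transition probabilities are read off from its inverse. The proof uses
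  only the Markov property. It yields explicit formulas for the parameters, and
  it extends the $O(n^2)$ bound on the number of assortments from $r \leq n/2$
  to every $r$.
\end{abstract}

\section{Introduction}

A seller deciding which products to offer needs to predict what customers will
do when the product they want is missing. The Markov chain choice model (MCCM)
of \citet{blanchet2016markov} treats this substitution as a random walk: the
customer moves from product to product until she finds one in the offered
\emph{assortment}, or gives up. The model contains the multinomial logit model,
and it allows a revenue-maximizing assortment to be computed in polynomial time.

The seller sees only where the walk ends, so it is not obvious that sales
determine the parameters. \citet{blanchet2016markov} showed that they do if one
may offer all $n$ products and every set of $n-1$ products.
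\citet{gupta2017parameter} showed that assortments of any two consecutive sizes
$r$ and $r+1$ suffice, with $r$ as small as two. They set up systems of linear
equations for the parameters and bound their ranks from below. The bound is
obtained by induction on the assortments, with intersections of subspaces
controlled by a theorem on irreducible M-matrices, first without and then with
the ``no purchase'' option. Other work estimates the model from samples, by
expectation-maximization \citep{simsek2018expectation,akcay2026estimation} or by
solving linear systems within an online learning algorithm \citep{li2025online}.
We are not aware of an earlier proof of the identification theorem that avoids
the rank argument.

In this note, we replace that argument with one matrix identity. Set aside $r-1$
products. Let $Q$ hold the transition probabilities among the others, and let
$H$ hold the probabilities that the walk gets from one of these to another
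before it reaches a product set aside or gives up. The data determine $H$, and
$(I-Q)H$ is diagonal and invertible. Since $I-Q$ has ones on its diagonal, it
must be $H^{-1}$ with each row divided by its diagonal entry.

The ingredients are not new. The device of fixing $r-1$ products is due to
\citet{gupta2017parameter}, and our Lemma~\ref{lem:observe} is a special case of
their Lemma~1. Our Lemma~\ref{lem:diagonal} is a form of the classical relation
between hitting probabilities and the fundamental matrix of an absorbing chain
\citep[Chapter~III]{kemeny1976finite}. Our contribution is the observation that
these two facts, each proved below in a few lines, already give the theorem.

\section{Model and notation}

We keep the notation of \citet{gupta2017parameter}. The products form the set
$\cN := \{1,\dotsc,n\}$, the state $0$ stands for ``no purchase'', and
$S_+ := S \cup \{0\}$ for $S \subseteq \cN$. An MCCM is a Markov chain
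$X_1, X_2, \dotsc$ on $\cN_+$, with initial distribution $\lambda$ and
transition matrix $\rho$, such that:
\begin{enumerate}
  \item $\rho_{0,0} = 1$;
  \item $\rho_{i,i} = 0$ for every $i \in \cN$;
  \item the matrix $(\rho_{i,j})_{i,j \in \cN}$ is irreducible.
\end{enumerate}
A customer who is offered $S$ selects the first state of $S_+$ that the chain
visits. The \emph{choice probability} $\pi(j,S)$ is the probability that this
state is $j$. We let the chain run on after the selection, so that one chain
serves for all assortments. We write $\Pr_i$ for probabilities when the chain is
started at $X_1 = i$.

Given $r$, we assume throughout that
\begin{equation}
  \pi(i,T) > 0
  \qquad \text{whenever $i \in T \subseteq \cN$ and $|T| = r+1$.}
  \label{eq:positive}
\end{equation}
This assumption is implicit in \citet{gupta2017parameter}, whose algorithm
divides by exactly these numbers. It holds if $\lambda_i > 0$ for all
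$i \in \cN$, because $\pi(i,T) \geq \lambda_i$. It cannot simply be dropped: if
$\lambda_1 = 1$ and $r = n-1$, the choice probabilities for sizes $r$ and $r+1$
depend on $\rho$ only through row $1$.

\section{Main result}

We prove the following theorem.

\begin{theorem}[\citealp{gupta2017parameter}]
  \label{thm:main}
  Let $2 \leq r \leq n-1$. The parameters $\lambda$ and $\rho$ of an MCCM can be
  computed, by an efficient algorithm, from its choice probabilities for the
  assortments of sizes $r$ and $r+1$.
\end{theorem}

The procedure is Algorithm~\ref{alg:main}. It works with one set
$U \subseteq \cN$ of size $m := n-r+1 \geq 2$ at a time. The complement
$C := \cN \setminus U$ has size $r-1 \geq 1$. For $i,k \in U$, let $E_k$ be the
event that the chain visits $k$ before it visits any state of $C_+$, and define
\begin{equation}
  p_k := \Pr(E_k) = \pi(k, C \cup \{k\}) \,,
  \qquad
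  H_{i,k} := \Pr\nolimits_i(E_k) \,.
  \label{eq:defn}
\end{equation}
The initial state counts as a visit, so $H_{k,k} = 1$. The row vector $p$ is
part of the input, and the next lemma computes the rest of the $m \times m$
matrix $H$ from the input.

\begin{lemma}
  \label{lem:observe}
  For distinct $i,k \in U$ and $T := C \cup \{i,k\}$,
  \begin{equation}
    H_{i,k} = \frac{p_k - \pi(k,T)}{\pi(i,T)} \,.
    \label{eq:observe}
  \end{equation}
\end{lemma}
\begin{proof}
  On $E_k$, the first state of $T_+$ visited is $k$ or $i$. If it is $k$, then
  $E_k$ has occurred. If it is $i$, then $E_k$ has conditional probability
  $H_{i,k}$, by the strong Markov property. Thus
  $p_k = \pi(k,T) + \pi(i,T) H_{i,k}$.
\end{proof}

\begin{algorithm}[t]
  \renewcommand\algorithmicrequire{\textbf{input}}
  \caption{Parameter recovery by matrix inversion}
  \label{alg:main}
  \begin{algorithmic}[1]
    \REQUIRE Choice probabilities for the assortments of sizes $r$ and $r+1$.
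    \STATE Choose a family $\cU$ of $(n-r+1)$-element subsets of $\cN$ such that
    every pair of products lies in some member.
    \FOR{$U \in \cU$}
      \STATE Form $p$ and $H$ by Equations~\eqref{eq:defn}
      and~\eqref{eq:observe}, and compute $M := H^{-1}$.
      \STATE Set $\lambda_k := (pM)_k$ for $k \in U$, and
      $\rho_{i,k} := -M_{i,k}/M_{i,i}$ for distinct $i,k \in U$.
    \ENDFOR
    \STATE Set $\rho_{i,i} := 0$ and $\rho_{0,i} := 0$ for $i \in \cN$.
    \STATE Set $\lambda_0 := 1 - \sum_{k \in \cN} \lambda_k$, and
    $\rho_{i,0} := 1 - \sum_{k \in \cN} \rho_{i,k}$ for $i \in \cN_+$.
    \RETURN $\lambda$ and $\rho$.
  \end{algorithmic}
\end{algorithm}

\section{Proof of Theorem~\ref{thm:main}}

We first show that Algorithm~\ref{alg:main} is correct and efficient, and then
count the assortments it uses.

\subsection{Inverting the matrix of hitting probabilities}

Fix $U$, and let $Q := (\rho_{i,k})_{i,k \in U}$ and
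$\lambda_U := (\lambda_k)_{k \in U}$.

\begin{lemma}
  \label{lem:diagonal}
  We have $\lambda_U H = p$, and $D := (I-Q)H$ is a diagonal matrix with
  positive diagonal entries.
\end{lemma}
\begin{proof}
  Note that $\Pr_\ell(E_k) = 0$ for $\ell \in C_+$. So conditioning on $X_1$
  gives $p = \lambda_U H$. Likewise, conditioning on $X_2$ gives
  \[
    (QH)_{i,k}
    = \Pr\nolimits_i(\text{$X_2, X_3, \dotsc$ visits $k$ before $C_+$}) \,.
  \]
  For $i \neq k$, this equals $H_{i,k}$. For $i = k$, it is less than
  $1 = H_{k,k}$: by irreducibility, there is a path of positive probability from
  $k$ to the non-empty set $C$, and a shortest such path does not return to $k$.
\end{proof}

As $D = (I-Q)H$ is invertible, so is $H$. With $M := H^{-1}$, the lemma reads
$\lambda_U = pM$ and $I - Q = DM$. Because $\rho_{i,i} = 0$, the entries of the
second equation are $1 = D_{i,i} M_{i,i}$ and, for $k \neq i$,
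$-\rho_{i,k} = D_{i,i} M_{i,k}$. Dividing one by the other, we obtain
\begin{equation}
  \lambda_U = pH^{-1} \,,
  \qquad
  \rho_{i,k} = -\frac{(H^{-1})_{i,k}}{(H^{-1})_{i,i}}
  \quad \text{for distinct $i,k \in U$.}
  \label{eq:formula}
\end{equation}
Since $m \geq 2$, every pair of products lies in some set $U$ of size $m$.
Taking one such set for each pair, we recover $\lambda_k$ and $\rho_{i,k}$ for
all distinct $i,k \in \cN$ with at most $\binom{n}{2}$ matrix inversions. The
remaining parameters are fixed by the definition of the model and the fact that
probabilities sum to one. This proves Theorem~\ref{thm:main}.
\hfill\qed

\subsection{Total number of assortments required}

\citet{gupta2017parameter} also show that $O(n^2)$ assortments are enough when
$r \leq n/2$. A thriftier choice of $\cU$ gives this bound for every $r$.

Partition $\cN$ into $q := \lceil n/\lfloor m/2 \rfloor \rceil$ blocks of size
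at most $\lfloor m/2 \rfloor$. Since $\lfloor m/2 \rfloor \geq m/3$ and
$m \leq n$, we have $2 \leq q \leq 4n/m$. For every two blocks, enlarge their
union to a set of size $m$ and put it in $\cU$. This family covers all pairs of
products and has at most $\binom{q}{2} \leq 8n^2/m^2$ members. Each member
requires $m + m(m-1) = m^2$ choice probabilities and $O(m^3)$ arithmetic
operations. So Algorithm~\ref{alg:main} reads at most $8n^2$ individual choice
probabilities, hence uses at most $8n^2$ assortments, and performs
$O(n^2 m) = O(n^3)$ arithmetic operations.

\section{Discussion}

Equation~\eqref{eq:formula} generalizes the formula of
\citet{blanchet2016markov}. When $r = n-1$ and $U = \{i,k\}$, the matrix $H$ is
$2 \times 2$ with off-diagonal entries $\rho_{i,k}$ and $\rho_{k,i}$, and
Equation~\eqref{eq:observe} is their expression for the transition
probabilities. For smaller $r$, the customer can reach $k$ from $i$ through
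other missing products, and inverting $H$ removes the contribution of these
detours.

Lemma~\ref{lem:diagonal} also explains why the linear systems of
\citet{gupta2017parameter} have unique solutions. For any $U$, their equations
for an unknown vector $x = (x_\ell)_{\ell \in \cN_+}$ standing for $\lambda$
include $x_U H = p$, which determines $x_U$. Their equations for row $i$ of
$\rho$ include, for any $U \ni i$, the equations $(x_U H)_k = H_{i,k}$ with
$k \in U \setminus \{i\}$. These determine $x_U$ up to adding a multiple of row
$i$ of $M$, and since $M_{i,i} \neq 0$, the constraint $x_i = 0$ removes the
ambiguity. In both cases the sets $U$ cover $\cN$, and $x_0$ follows by
normalization.

We have treated exact choice probabilities only. With estimated ones, the error
in Equation~\eqref{eq:formula} depends on the probabilities in
Equation~\eqref{eq:positive} and on the conditioning of $H$, both of which vary
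with $r$. The explicit formula may help in deciding which assortment size needs
the fewest samples, a question raised by \citet{gupta2017parameter} that we do
not settle here.

\end{document}
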